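\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\HP}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fdom}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\ve}{\varepsilon}
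\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of Feynman-Kac formulas]{A short proof of the Feynman-Kac formulas for Dirichlet-Pauli-Fierz operators with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matte's Feynman-Kac formulas for Pauli-Fierz operators with Dirichlet boundary conditions on arbitrary open sets. The classical vector potential and the coupling function are only assumed to be locally square-integrable, and the nonnegative electrostatic potential to be locally integrable. The path integral is shown to define a selfadjoint semigroup, whose quadratic form is then computed. A convex set of coherent vectors, which is invariant under the Feynman-Kac integrand, shows that the test functions are a core for this form. The coefficients are never smoothed, and It\^o's formula is not used.
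\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{General introduction}

Pauli-Fierz operators describe nonrelativistic particles that are minimally coupled to a quantized radiation field. In \cite{Matte2021}, O.~Matte represented their semigroups by path integrals when the particles are confined to an arbitrary open set $\Lambda\subset\RR^\nu$, under the weakest local integrability conditions for which each term of the quadratic form is finite on test functions. Such generality is needed for cavities with reentrant edges or corners, where the electromagnetic modes can be unbounded. The purpose of this article is to prove the same theorem by a much shorter argument.

Let $\HP=L^2(\mathcal K,\mu)$ be the one-boson space, where the measure space is $\sigma$-finite and countably generated, and let $\sF$ be the bosonic Fock space over $\HP$. The dispersion relation $\omega$ is multiplication by a measurable, $\mu$-a.e. strictly positive function. We fix a completely real subspace $\HP_\RR$, that is, a closed real subspace on which the scalar product is real and for which $\HP=\HP_\RR+i\HP_\RR$. We require $e^{-t\omega}\HP_\RR\subset\HP_\RR$ for all $t>0$.\footnote{Closedness and the spanning property are no restriction. By Zorn's lemma, an invariant real subspace with real scalar products lies in a maximal one. The latter is closed. It also spans $\HP$, since otherwise we could adjoin the vectors $e^{-t\omega}f$, $t\ge0$, for some $f\ne0$ orthogonal to it.} Our standing assumptions on the coefficients are
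\begin{equation}\label{hyp}
A\in L^2_\loc(\Lambda,\RR^\nu),\qquad G\in L^2_\loc(\Lambda,\HP_\RR^\nu),\qquad 0\le V\in L^1_\loc(\Lambda).
\end{equation}
Write $\dom(\cdot)$ for domains, $\fdom(\cdot)$ for form domains, $\vp(\cdot)$ for field operators, and $\Id\Gamma(\cdot)$ for differential second quantizations. With $\sE:=\fdom(\Id\Gamma(1\vee\omega))$, the space of \emph{test functions} is
\[
\sD:=\mathrm{span}_\CC\{f\psi\,|\,f\in C_0^\infty(\Lambda),\ \psi\in\sE\}.
\]
On $\sD$ we consider the form
\begin{equation}\label{form}
\mathring\fh[\Psi]:=\int_\Lambda\Big(\frac12\sum_{j=1}^\nu\|D_j\Psi(x)\|^2+\|\Id\Gamma(\omega)^{1/2}\Psi(x)\|^2+V(x)\|\Psi(x)\|^2\Big)\Id x,
\end{equation}
where $D_j:=\partial_{x_j}-iA_j(x)-i\vp(G_j(x))$. Its closure is called $\fh$; closability will come out of the proof. The \emph{Dirichlet-Pauli-Fierz operator} $H_\Lambda$ is the selfadjoint operator in $L^2(\Lambda,\sF)$ associated with $\fh$.

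\subsection{The main theorem}\label{ssecmain}

Let $B$ be a $\nu$-dimensional Brownian motion on a filtered probability space satisfying the usual assumptions. Put $B^x:=x+B$, and let $p_t(x,y)$ be its transition density. For $t>0$, let $b^{t;y,x}$ be the Brownian bridge from $y$ to $x$ in time $t$, realized as the solution of the bridge equation driven by $B$. The time reversal of a process $Z$ on $[0,t]$ is $\hat Z_s:=Z_{t-s}$.

Each of the three processes $b^{t;y,x}$, $\hat b^{t;y,x}$, $\hat B^x$ is, in a suitable filtration, a continuous semimartingale of the form
\begin{equation}\label{bridge}
Z_s=Z_0+\beta_s+\int_0^s\frac{Z_t-Z_r}{t-r}\,\Id r,
\end{equation}
with a Brownian motion $\beta$ of that filtration and a deterministic endpoint $Z_t$. For $b^{t;y,x}$ this is the definition. For the reversed processes it is a standard fact \cite{HP1986,Pardoux1986}; see also \cite[App.~4]{GMM2017}. Stochastic integrals along these processes refer to the filtrations just mentioned.

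Nelson's isometries $j_s:\HP\to\hat\HP:=L^2(\RR\times\mathcal K,\Id\kappa\otimes\mu)$, $s\in\RR$, are defined by
\[
(j_sf)(\kappa,k):=\pi^{-1/2}\omega(k)^{1/2}(\kappa^2+\omega(k)^2)^{-1/2}e^{-is\kappa}f(k).
\]
For $Z=B^x$ or $Z=b^{t;y,x}$ we set
\begin{align}
S[Z]&:=\int_0^tV(Z_s)\,\Id s-\frac i2\int_0^tA(Z_s)\,\Id Z_s+\frac i2\int_0^tA(\hat Z_s)\,\Id\hat Z_s,\label{defS}\\
K[Z]&:=\frac12\int_0^tj_sG(Z_s)\,\Id Z_s-\frac12\int_0^tj_{t-s}G(\hat Z_s)\,\Id\hat Z_s,\label{defK}\\
W[Z]&:=e^{-S[Z]}\,\Gamma(j_t)^*e^{i\vp(K[Z])}\Gamma(j_0).\label{defW}
\end{align}
These quantities are needed only on the event that $Z$ stays in $\Lambda$. As in \cite{Matte2021}, they are defined there by localization. Let
\[
\Lambda_n:=\{x\in\Lambda\,|\,|x|<n,\ \dist(x,\Lambda^c)>1/n\},\qquad n\in\NN.
\]
On the event $\{Z([0,t])\subset\Lambda_n\}$ the integrals are computed with the coefficients multiplied by $1_{\Lambda_n}$. We check in Sect.~\ref{secpath} that they exist for a.e. $x$, respectively a.e. $(x,y)$, and that the result depends neither on $n$ nor on the exhaustion. Finally, we use the following notation:
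\begin{enumerate}[leftmargin=0.8cm]
\item[$\triangleright$] $W_t(x):=W[B^x]$ and $W_t(x,y):=W[b^{t;y,x}]$;
\item[$\triangleright$] $\tau_\Lambda(x):=\inf\{s\ge0\,|\,B^x_s\notin\Lambda\}$, where $\inf\emptyset:=\infty$;
\item[$\triangleright$] $\tau_\Lambda(t;y,x):=\inf\{s\in[0,t]\,|\,b_s^{t;y,x}\notin\Lambda\}$.
\end{enumerate}

\begin{thm}[{\cite[Thm.~1.1]{Matte2021}}]\label{thmmain}
Under the assumptions \eqref{hyp}, for every $t>0$, every $\Psi\in L^2(\Lambda,\sF)$, and a.e. $x\in\Lambda$,
\begin{align}
(e^{-tH_\Lambda}\Psi)(x)&=\EE\big[1_{\{\tau_\Lambda(x)>t\}}W_t(x)^*\Psi(B_t^x)\big]\nonumber\\
&=\int_\Lambda p_t(x,y)\,\EE\big[1_{\{\tau_\Lambda(t;y,x)=\infty\}}W_t(x,y)\Psi(y)\big]\,\Id y.\label{FK}
\end{align}
\end{thm}

The proof is completed in Subsect.~\ref{ssecproof}.

\subsection{Brief remarks on earlier results}

For $\Lambda=\RR^\nu$, $A=0$, and regular $G$, the first formula in \eqref{FK} is due to Hiroshima \cite{Hiroshima1997}, who built on Nelson's Markov field \cite{Nelson1973}. The second is due to G\"uneysu, Matte, and M{\o}ller \cite{GMM2017}.

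The proof of Thm.~\ref{thmmain} in \cite{Matte2021} has three stages. Regular coefficients on $\RR^\nu$ are treated with the stochastic differential equation of \cite{GMM2017} and an essential selfadjointness theorem from \cite{Matte2017}. Singular coefficients are reached by strong resolvent convergence, which rests on a diamagnetic inequality and a calculus of vector-valued weak derivatives. Open subsets are reached by a penalization that requires approximation theorems for maximal forms. Several of these intermediate results are of independent interest. We neither use nor reprove them. A related approximation scheme is applied to polaron models in \cite{HM2024}, where the formula for magnetic Schr\"odinger operators with $A\in L^2_\loc$ is credited to Hundertmark \cite{Hundertmark1996}.

Our argument borrows the following ideas. The definition of Stratonovich integrals of $L^2$ one-forms through forward and backward integrals goes back to Lyons and Zheng \cite{LyonsZheng1988}; see also \cite{LyonsZhang1994}. Computing a form from mean square increments is routine for Dirichlet forms \cite{FOT2011}. Closest to our approach is the work of Hinz \cite{Hinz2015} on scalar magnetic operators over symmetric Markov processes. He defines a semigroup by the path integral and shows, under additional hypotheses, that its form extends the magnetic form. He also compares magnetic and free energies of bounded functions. Producing a form core of bounded functions from the semigroup and then mollifying is Simon's method \cite{Simon1979}. Invariant domains of the Pauli-Fierz path integral were used by Hiroshima \cite{Hiroshima2000}, and its action on exponential vectors is a basic tool in \cite{GMM2017}. The exhaustion of $\Lambda$ appears in \cite{Simon1978,Matte2021}. What we add is the invariant set of Lem.~\ref{lemC} and the core argument of Sect.~\ref{seccore}, which handles the singularities and the boundary together.

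\subsection{Organization and proof strategy}

\begin{enumerate}[leftmargin=*]
\item[$\triangleright$] In Sect.~\ref{secbasic} we introduce the closed absolutely convex hull $\sC$ of the real coherent vectors. The Feynman-Kac integrand preserves $\sC$, and $\|\vp(g)\psi\|\le\|g\|$ for real $g$ and $\psi\in\sC$. Hence, on $\sC$-valued functions, the quantized field obeys the same estimates as a classical vector potential does on bounded functions.
\item[$\triangleright$] In Sect.~\ref{secpath} all stochastic integrals above are obtained from a single limit of Riemann sums. It follows that both right hand sides of \eqref{FK} define the same semigroup $(T_t)_{t>0}$ of selfadjoint contractions.
\item[$\triangleright$] In Sect.~\ref{sectest} we show that the form of this semigroup extends $\mathring\fh$. The form is essentially a mean square increment, so a first order expansion suffices and the divergences of $A$ and $G$ never appear.
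\item[$\triangleright$] In Sect.~\ref{seccore} we kill the paths when they leave $\Lambda_n$. This produces compactly supported $\sC$-valued functions of bounded energy, which can be mollified. Consequently, $\sD$ is a core.
\end{enumerate}
Besides \eqref{bridge}, we use only elementary properties of Brownian motion, It\^o's isometry, the spectral theorem, and the Fock space formulas recalled next.

\section{Basic definitions}\label{secbasic}

\subsection{Operators in Fock space}

The following facts hold over $\HP$ and over $\hat\HP$; see, e.g., \cite{Parthasarathy1992}. The exponential vectors $\epsilon(f)$ are total, depend analytically on $f$, and satisfy $\SP{\epsilon(f)}{\epsilon(g)}=e^{\SP fg}$. The second quantization of a contraction $C$ is the contraction given by $\Gamma(C)\epsilon(f)=\epsilon(Cf)$. We have $\Gamma(C)^*=\Gamma(C^*)$ and $\Gamma(e^{-t\omega})=e^{-t\Id\Gamma(\omega)}$. The field operators are selfadjoint, and
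\[
e^{i\vp(f)}\epsilon(g)=e^{-\|f\|^2/2+i\SP fg}\epsilon(g+if).
\]
Both $\Gamma(C)$ and $e^{i\vp(f)}$ are strongly continuous in their arguments, and $\Gamma(C)e^{i\vp(f)}=e^{i\vp(Cf)}\Gamma(C)$ if $C$ is isometric. Let $N:=\Id\Gamma(1)$. On $\fdom(N)$ the operator $\vp(f)$ is real linear in $f$, and $\|\vp(f)\psi\|\le2\|f\|\|(N+1)^{1/2}\psi\|$. Moreover, $\vp(f)\epsilon(0)$ is the one-boson vector $f$.

Put $J_s:=\Gamma(j_s)$. These isometries are strongly continuous in $s$ and preserve the boson number. The Fourier transform of the Cauchy density gives
\begin{equation}\label{jj}
j_r^*j_s=e^{-|r-s|\omega},\qquad J_r^*J_s=e^{-|r-s|\Id\Gamma(\omega)}.
\end{equation}
For an interval $I$, let $\hat\HP(I)$ be the closed real span of all $j_s\HP_\RR$ with $s\in I$. By \eqref{jj}, the scalar product is real on $\hat\HP(\RR)$, and $j_s^*\hat\HP(\RR)\subset\HP_\RR$.

To treat $A$ and $G$ together, we introduce the real Hilbert spaces
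\[
\fr:=\RR\oplus\HP_\RR,\qquad\hat\fr(I):=\RR\oplus\hat\HP(I),\qquad\hat\fr:=\hat\fr(\RR),
\]
and the isometries $\iota_s:=1\oplus j_s:\fr\to\hat\fr$. We put $F:=(A,G)\in L^2_\loc(\Lambda,\fr^\nu)$. For $\ell=(a,g)$ in $\fr$ or $\hat\fr$, let
\[
\alpha(\ell):=a+\vp(g),\qquad U(\ell):=e^{i\alpha(\ell)}.
\]
Thus $D_j=\partial_{x_j}-i\alpha(F_j)$. Since all scalar products are real, $U(\ell)U(\ell')=U(\ell+\ell')$. Furthermore, $J_sU(\ell)=U(\iota_s\ell)J_s$ for $\ell\in\fr$, and
\begin{equation}\label{Nbound}
\|(U(\ell)-1)\psi\|\le\|\alpha(\ell)\psi\|\le3\|\ell\|\,\|(N+1)^{1/2}\psi\|,\qquad\psi\in\fdom(N).
\end{equation}
For $c\in\RR$, the unitary $f\mapsto e^{-ic\kappa}f(\pm\kappa,k)$ on $\hat\HP$ turns $j_s$ into $j_{c\pm s}$. Letting it act trivially on the summand $\RR$, we obtain an orthogonal map $u_c^\pm$ on $\hat\fr$ with
\begin{equation}\label{cov}
u_c^\pm\iota_s=\iota_{c\pm s},\qquad J_{c\pm r}^*U(u_c^\pm\ell)J_{c\pm s}=J_r^*U(\ell)J_s.
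\end{equation}

\subsection{Real coherent vectors}

For $h$ in $\HP_\RR$ or $\hat\HP(\RR)$, set
\[
\zeta(h):=e^{i\vp(h)}\epsilon(0)=e^{-\|h\|^2/2}\epsilon(ih).
\]
These unit vectors satisfy, for contractions $C$ that preserve the real subspaces,
\begin{equation}\label{coh}
U(a,g)\zeta(h)=e^{ia}\zeta(g+h),\qquad\Gamma(C)\zeta(h)=e^{-(\|h\|^2-\|Ch\|^2)/2}\zeta(Ch).
\end{equation}
The vectors $\zeta(h)$, $h\in\HP_\RR$, are total in $\sF$. Indeed, if $\psi$ is orthogonal to all of them and $g,h\in\HP_\RR$, then the entire function $z\mapsto\SP{\psi}{\epsilon(ig+zh)}$ vanishes on $i\RR$, and hence at $z=1$. Define
\[
\sC:=\text{the closed absolutely convex hull of }\{\zeta(h)\,|\,h\in\HP_\RR\}\text{ in }\sF.
\]

\begin{lem}\label{lemC}
The set $\sC$ lies in the unit ball. It is invariant under $e^{-\ve N}$ and $J_0^*U(\ell)J_t$, for all $\ve,t>0$ and $\ell\in\hat\fr$. For $\psi\in\sC$,
\begin{equation}\label{Cbound}
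\|(U(\ell)-1)J_0\psi\|\le\|\ell\|,\quad\ell\in\hat\fr,\qquad\text{and}\qquad\|\alpha(\ell)\psi\|\le\|\ell\|,\quad\ell\in\fr.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{coh}, each of the operators in question maps $\zeta(h)$, $h\in\HP_\RR$, to some $c\,\zeta(h')$ with $|c|\le1$ and $h'\in\HP_\RR$. This proves the invariance. Since $U(\ell)$ commutes with the unitary $e^{i\vp(j_0h)}$,
\[
\|(U(\ell)-1)J_0\zeta(h)\|=\|(U(\ell)-1)\epsilon(0)\|\le\|\alpha(\ell)\epsilon(0)\|=\|\ell\|.
\]
This inequality passes to absolutely convex combinations and their limits, which gives the first bound. For $\ell\in\fr$, apply it to $s\iota_0\ell$ to get $\|(e^{is\alpha(\ell)}-1)\psi\|\le|s|\|\ell\|$. By the spectral theorem and Fatou's lemma, $\psi\in\dom(\alpha(\ell))$ and the second bound holds.
\end{proof}

The next lemma is the case of Nelson's Markov property that we need.

\begin{lem}\label{lemMarkov}
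Let $s,t>0$, $\ell\in\hat\fr([0,s])$, and $\ell'\in\hat\fr([s,s+t])$. Then
\[
J_0^*U(\ell)J_s\,J_s^*U(\ell')J_{s+t}=J_0^*U(\ell+\ell')J_{s+t}.
\]
\end{lem}

\begin{proof}
Let $g,h\in\HP_\RR$. By \eqref{coh}, $U(\ell)^*J_0\zeta(g)$ and $U(\ell')J_{s+t}\zeta(h)$ are multiples of $\epsilon(ik)$ and $\epsilon(ik')$, respectively, with $k\in\hat\HP([0,s])$ and $k'\in\hat\HP([s,s+t])$. For $r\le s\le r'$, \eqref{jj} gives $j_r^*j_sj_s^*j_{r'}=j_r^*j_{r'}$. Therefore $\SP{j_s^*k}{j_s^*k'}=\SP k{k'}$, and so $\SP{J_s^*\epsilon(ik)}{J_s^*\epsilon(ik')}=\SP{\epsilon(ik)}{\epsilon(ik')}$. Thus both sides have the same matrix element between $\zeta(g)$ and $\zeta(h)$.
\end{proof}

\section{The Feynman-Kac semigroup}\label{secpath}

\subsection{The path measure}

Let $X$ be the coordinate process on the space of continuous paths in $\RR^\nu$, and put
\[
\MM:=\int_{\RR^\nu}\mathrm{Law}(B^x)\,\Id x.
\]
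Norms in $L^2(\MM)$ are written $\|\cdot\|_\MM$. The $\sigma$-finite measure $\MM$ is invariant under the shifts $\vt_sX:=X_{s+\cdot}$. Its restriction to the time interval $[0,t]$ is invariant under the reversal $R_tX:=X_{t-\cdot}$, because $p_s(x,y)$ is symmetric. On $[0,t]$ we therefore have
\begin{equation}\label{mix}
\begin{split}
\MM&=\int\mathrm{Law}(B^x)\,\Id x=\iint\mathrm{Law}(b^{t;y,x})\,p_t(x,y)\,\Id x\,\Id y\\
&=\int\mathrm{Law}(\hat B^x)\,\Id x=\iint\mathrm{Law}(\hat b^{t;y,x})\,p_t(x,y)\,\Id x\,\Id y.
\end{split}
\end{equation}
Put $\Delta_t:=X_t-X_0$, and let $\gamma$ be the standard Gaussian measure on $\RR^\nu$. Our short time limits all rest on the formula
\begin{equation}\label{scale}
\int g(X_0,\Delta_t)\,\Id\MM=\iint g(x,t^{1/2}z)\,\Id x\,\Id\gamma(z).
\end{equation}

\subsection{Line integrals for square-integrable coefficients}

In this subsection $F$ is a Borel function in $L^2(\RR^\nu,\fr^\nu)$. Set $Y_s:=\iota_sF(X_s)$, so that $\|Y_s\|_\MM=\|F\|_{L^2}$. Translations are continuous in $L^2$, and $\iota_s$ is strongly continuous. Hence \eqref{scale} and dominated convergence in $z$ give
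\begin{equation}\label{Ycont}
\|Y_s-Y_0\|_\MM\to0,\qquad s^{-1/2}\|(Y_s-Y_0)\cdot\Delta_s\|_\MM\to0,\qquad\text{as }s\downarrow0.
\end{equation}
Put $\eta(\delta):=\sup_{s\le\delta}\|Y_s-Y_0\|_\MM$. By shift invariance and \eqref{cov},
\[
\|Y_s-Y_r\|_\MM\le\eta(|s-r|).
\]
For a partition $\pi=\{0=s_0<\dots<s_m=t\}$ with mesh $|\pi|$, we define $Y_s^\pi:=Y_{s_{k-1}}$ for $s\in(s_{k-1},s_k]$, and
\[
I^\pi:=\sum_{k=1}^mY_{s_{k-1}}\cdot(X_{s_k}-X_{s_{k-1}}).
\]
It\^o's isometry for step integrands reads $\|I^\pi-I^{\pi'}\|_\MM^2=\int_0^t\|Y^\pi_s-Y^{\pi'}_s\|_\MM^2\,\Id s$. Thus, as $|\pi|\to0$, the sums $I^\pi$ converge in $L^2(\MM,\hat\fr)$ to a Borel function $I_t$ of the path on $[0,t]$, and
\begin{equation}\label{Ibound}
\|I_t\|_\MM=t^{1/2}\|F\|_{L^2},\qquad\|I_t-I^\pi\|_\MM\le t^{1/2}\eta(|\pi|).
\end{equation}

\begin{lem}\label{lemIto}
Let $Z$ run through one of the four families of processes in \eqref{mix}. For a.e. value of the parameter $x$, respectively $(x,y)$, the stochastic integral $\int_0^t\iota_sF(Z_s)\,\Id Z_s$ exists and equals $I_t(Z)$ almost surely.
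\end{lem}

\begin{proof}
For $\Xi=Y$ or $\Xi=Y-Y^\pi$, consider the path functional
\[
\varrho(\Xi):=\int_0^t\|\Xi_s\|^2\,\Id s+\Big(\int_0^t\|\Xi_s\|\frac{|X_t-X_s|}{t-s}\,\Id s\Big)^2.
\]
The increment $X_t-X_s$ is independent of the path up to time $s$. So the integrand of the second integral has $L^2(\MM)$-norm $\nu^{1/2}(t-s)^{-1/2}\|\Xi_s\|_\MM$, and Minkowski's inequality yields
\begin{equation}\label{rho}
\int\varrho(\Xi)\,\Id\MM\le(1+4\nu)\,t\sup_{0<s\le t}\|\Xi_s\|_\MM^2.
\end{equation}
The process $Z$ is either a Brownian motion or of the form \eqref{bridge}, and $\Xi(Z)$ is predictable. If $\EE[\varrho(\Xi)(Z)]<\infty$, then the martingale part and the drift part of $\int_0^t\Xi_s(Z)\,\Id Z_s$ both exist, and It\^o's isometry gives
\[
\EE\Big[\Big\|\int_0^t\Xi_s(Z)\,\Id Z_s\Big\|^2\Big]\le2\,\EE[\varrho(\Xi)(Z)].
\]
Choose partitions $\pi_n$ with $\sum_n\eta(|\pi_n|)^2<\infty$. By \eqref{Ibound} and \eqref{rho}, the functional
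\[
\varrho(Y)+\sum_n\big(\varrho(Y-Y^{\pi_n})+\|I_t-I^{\pi_n}\|^2\big)
\]
is $\MM$-integrable. By \eqref{mix}, its value at $Z$ has finite expectation for a.e. parameter. For such parameters the stochastic integral exists, and $I^{\pi_n}(Z)$ converges in $L^2(\PP)$ both to that integral and to $I_t(Z)$.
\end{proof}

We now define the \emph{line integral} of $F$ by
\[
L_t:=\tfrac12\big(I_t-u_t^-I_t\circ R_t\big).
\]
Reversal turns sums over left endpoints into sums over right endpoints, with a minus sign. Hence \eqref{cov} and \eqref{Ibound} imply
\begin{gather}
\Big\|L_t-\sum_{k=1}^m\tfrac12(Y_{s_{k-1}}+Y_{s_k})\cdot(X_{s_k}-X_{s_{k-1}})\Big\|_\MM\le t^{1/2}\eta(|\pi|),\label{trap}\\
\|L_t\|_\MM\le t^{1/2}\|F\|_{L^2}.\label{Lbound}
\end{gather}
The following relations hold for the sums in \eqref{trap}, with reflected or concatenated partitions, and therefore $\MM$-a.e. in the limit:
\begin{equation}\label{Lrules}
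L_t\in\hat\fr([0,t]),\qquad L_t\circ R_t=-u_t^-L_t,\qquad L_{s+t}=L_s+u_s^+L_t\circ\vt_s.
\end{equation}
For the same reason $I_t$ and $L_t$ are \emph{local}: if $F$ is changed outside an open set, they do not change on a.e. path that stays in this set during $[0,t]$. Finally, \eqref{trap} for $\pi=\{0,t\}$ and \eqref{Ycont} give
\begin{equation}\label{Lshort}
\|L_t-\iota_0F(X_0)\cdot\Delta_t\|_\MM=o(t^{1/2}),\qquad t\downarrow0.
\end{equation}

\subsection{The semigroup for singular coefficients}

We return to the assumptions \eqref{hyp}. Functions on subsets of $\RR^\nu$ are extended by zero. Let $\tau$ and $\tau_n$ be the exit times of $X$ from $\Lambda$ and $\Lambda_n$. The sets $\{\tau_n>t\}$ increase to $\{\tau>t\}$.

On $\{\tau_n>t\}$ we let $L_t$ be the line integral of $1_{\Lambda_n}F$, and on $\{\tau\le t\}$ we put $L_t:=0$. By locality, this is consistent and independent of the exhaustion. The rules \eqref{Lrules} remain valid a.e. on $\{\tau>t\}$, the last one on $\{\tau>s+t\}$. The integral $\int_0^tV(X_s)\,\Id s$ is finite a.e. on $\{\tau>t\}$, since its $\MM$-integral over $\{\tau_n>t\}$ is at most $t\|V\|_{L^1(\Lambda_n)}$. Define
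\[
m_t:=1_{\{\tau>t\}}e^{-\int_0^tV(X_s)\Id s}\in[0,1],\qquad w_t:=m_t\,J_0^*U(-L_t)J_t.
\]
Then $w_t$ is a strongly measurable, contraction-valued function of the path on $[0,t]$.

Apply Lem.~\ref{lemIto} to each $1_{\Lambda_n}F$, along $Z$ and along $\hat Z$, and recall that $\iota_{t-s}=u_t^-\iota_s$. This shows that the integrals in \eqref{defS} and \eqref{defK} exist for a.e. parameter. It also shows that, on the event that $Z$ stays in $\Lambda$, we have $L_t(Z)=(\theta,K[Z])$ and $S[Z]=\int_0^tV(Z_s)\,\Id s-i\theta$ for a real random variable $\theta$. Consequently, for a.e. $x$ and a.e. $(x,y)$, respectively, almost surely
\begin{equation}\label{ident}
1_{\{\tau_\Lambda(x)>t\}}W_t(x)^*=w_t(B^x),\qquad1_{\{\tau_\Lambda(t;y,x)=\infty\}}W_t(x,y)=w_t(b^{t;y,x})^*.
\end{equation}

\begin{prop}\label{propT}
The operators $(T_t\Psi)(x):=\EE[w_t(B^x)\Psi(B_t^x)]$, $t>0$, form a semigroup of selfadjoint contractions on $L^2(\Lambda,\sF)$. Both right hand sides of \eqref{FK} equal $(T_t\Psi)(x)$ for a.e. $x$.
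\end{prop}

\begin{proof}
By the Cauchy-Schwarz inequality, $\|T_t\Psi\|\le\|\Psi(X_t)\|_\MM=\|\Psi\|$. Clearly, $m_t\circ R_t=m_t$ and $m_{s+t}=m_s\,(m_t\circ\vt_s)$. From \eqref{Lrules} and \eqref{cov} we get, $\MM$-a.e.,
\begin{align*}
w_t\circ R_t&=m_t\,J_0^*U(u_t^-L_t)J_t=m_t\,J_t^*U(L_t)J_0=w_t^*,\\
w_s\,(w_t\circ\vt_s)&=m_{s+t}\,J_0^*U(-L_s)J_s\,J_s^*U(-u_s^+L_t\circ\vt_s)J_{s+t}=w_{s+t},
\end{align*}
where the last step is Lem.~\ref{lemMarkov}. The second line and the Markov property of $B$ give $T_sT_t=T_{s+t}$. The first line and the reversal invariance of $\MM$ give
\begin{equation}\label{matrix}
\SP\Phi{T_t\Psi}=\int\SP{\Phi(X_0)}{w_t\Psi(X_t)}\,\Id\MM=\int\SP{\Phi(X_t)}{w_t^*\Psi(X_0)}\,\Id\MM.
\end{equation}
The last integral equals $\SP{T_t\Phi}\Psi$, so $T_t$ is selfadjoint. By \eqref{mix} it also equals
\[
\iint p_t(x,y)\,\big\langle\Phi(x)\big|\EE[w_t(b^{t;y,x})^*\Psi(y)]\big\rangle\,\Id y\,\Id x.
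\]
Since $\Phi$ is arbitrary, the final assertion follows from \eqref{ident}.
\end{proof}

\section{The form of the semigroup on test functions}\label{sectest}

It remains to prove $T_t=e^{-tH_\Lambda}$. We use the following consequence of the spectral theorem. If $H\ge0$ is selfadjoint, then
\begin{equation}\label{spec}
\lim_{t\downarrow0}t^{-1}\SP\Psi{(1-e^{-tH})\Psi}=\begin{cases}\|H^{1/2}\Psi\|^2,&\Psi\in\fdom(H),\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
For $\Psi\in L^2(\Lambda,\sF)$ we abbreviate
\[
\fq_t[\Psi]:=t^{-1}\SP\Psi{(1-T_t)\Psi},\qquad\Psi_s:=J_s\Psi(X_s),\qquad U_t:=U(L_t).
\]
Then $\|\Psi_s\|_\MM=\|\Psi\|$. Since $T_t$ is selfadjoint, \eqref{matrix} gives
\begin{equation}\label{qt}
t\,\fq_t[\Psi]=\int\Big(\tfrac12\|\Psi_0\|^2+\tfrac12\|\Psi_t\|^2-m_t\,\Re\SP{U_t\Psi_0}{\Psi_t}\Big)\Id\MM.
\end{equation}

\begin{prop}\label{proptest}
For every $\Psi\in\sD$ we have $\fq_t[\Psi]\to\mathring\fh[\Psi]$ as $t\downarrow0$.
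\end{prop}

\begin{proof}
{\em Step 1: Localization.} Choose $n$ with $\supp(\Psi)\subset\Lambda_n$, and let $d>0$ be the distance from $\supp(\Psi)$ to $\Lambda_n^c$. By Doob's inequality,
\[
\MM\big(X_0\in\supp(\Psi),\,\tau_n\le t\big)\le|\supp(\Psi)|\,d^{-4}\,\EE[|B_t|^4]=O(t^2).
\]
Replace the data $(\Lambda,F,V)$ by $(\RR^\nu,1_{\Lambda_n}F,1_{\Lambda_n}V)$. This does not change $\mathring\fh[\Psi]$, nor $w_t$ on $\{\tau_n>t\}$. As $\Psi$ is bounded, \eqref{matrix} shows that $\fq_t[\Psi]$ changes only by $O(t)$. So we may assume $\Lambda=\RR^\nu$, $F\in L^2$, and $V\in L^1$. We rewrite \eqref{qt} as
\begin{equation}\label{split}
\fq_t[\Psi]=\frac1{2t}\|\Psi_t-U_t\Psi_0\|_\MM^2+\int\frac{1-m_t}t\,\Re\SP{U_t\Psi_0}{\Psi_t}\,\Id\MM.
\end{equation}

{\em Step 2: The first term.} In this step $\approx$ means equality up to an error whose $L^2(\MM)$-norm is $o(t^{1/2})$. For fixed $z$, the function $t^{-1/2}J_t(\Psi(\cdot+t^{1/2}z)-\Psi)$ converges in $L^2(\Id x)$ to $J_0\,z\cdot\nabla\Psi$, and its norm is at most $|z|\|\nabla\Psi\|$. By \eqref{scale} and dominated convergence,
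\begin{equation}\label{exp1}
\Psi_t\approx J_t\Psi(X_0)+J_0\,\Delta_t\cdot\nabla\Psi(X_0).
\end{equation}
Next, $c:=3\sup_x\|(N+1)^{1/2}\Psi(x)\|$ is finite. The group law for $U$ and \eqref{Nbound} give $\|(U(\ell)-U(\ell'))\Psi_0\|\le c\|\ell-\ell'\|$. Hence \eqref{Lshort} implies
\[
U_t\Psi_0\approx U(\iota_0F(X_0)\cdot\Delta_t)\Psi_0=J_0\,U(F(X_0)\cdot\Delta_t)\Psi(X_0).
\]
For fixed $x$ and $z$, the vector $t^{-1/2}(U(t^{1/2}F(x)\cdot z)-1)\Psi(x)$ converges to $i\alpha(F(x)\cdot z)\Psi(x)$. Its norm is at most $c|z|\|F(x)\|$, which is square-integrable with respect to $\Id x\,\Id\gamma(z)$. Therefore, again by \eqref{scale},
\begin{equation}\label{exp2}
U_t\Psi_0\approx J_0\Psi(X_0)+iJ_0\,\alpha(F(X_0)\cdot\Delta_t)\Psi(X_0).
\end{equation}
Subtracting \eqref{exp2} from \eqref{exp1} we find
\[
\Psi_t-U_t\Psi_0\approx(J_t-J_0)\Psi(X_0)+\sum_{j=1}^\nu\Delta_{t,j}\,J_0(D_j\Psi)(X_0).
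\]
The $\nu+1$ terms on the right are mutually orthogonal in $L^2(\MM)$, by \eqref{scale}. In view of \eqref{jj}, their squared norms add up to
\[
2\SP\Psi{(1-e^{-t\Id\Gamma(\omega)})\Psi}+t\sum_{j=1}^\nu\|D_j\Psi\|^2.
\]
By \eqref{spec}, the first term in \eqref{split} thus converges to $\|\Id\Gamma(\omega)^{1/2}\Psi\|^2+\frac12\sum_j\|D_j\Psi\|^2$.

{\em Step 3: The second term.} Since translations are continuous in $L^1$, the averages $v_t:=t^{-1}\int_0^tV(X_s)\,\Id s$ converge to $V(X_0)$ in $L^1(\MM)$. The functions $g_t(v):=(1-e^{-tv})/t$ are $1$-Lipschitz on $[0,\infty)$ and increase to $v$ as $t\downarrow0$. Hence
\[
(1-m_t)/t=g_t(v_t)\longrightarrow V(X_0)\quad\text{in }L^1(\MM).
\]
The factor $\Re\SP{U_t\Psi_0}{\Psi_t}$ is uniformly bounded, and it converges in measure to $\|\Psi(X_0)\|^2$ by Step~2. So the second term in \eqref{split} converges to $\int V\|\Psi\|^2\,\Id x$.
\end{proof}

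\begin{cor}\label{corq}
There is a selfadjoint operator $Q\ge0$ with $T_t=e^{-tQ}$ for all $t>0$. Its form $\fq$ extends $\mathring\fh$. In particular, $\mathring\fh$ is closable, $\fq$ extends $\fh$, and $\dom(\fh)$ is a closed subspace of $\dom(\fq)$ in the form norm.
\end{cor}

\begin{proof}
As $0\le1-T_t\le2$, we have $\|(1-T_t)\Psi\|^2\le2t\,\fq_t[\Psi]$. This tends to zero for all $\Psi$ in the dense set $\sD$. So the semigroup is strongly continuous and has the form $e^{-tQ}$. Now combine \eqref{spec} with Prop.~\ref{proptest}.
\end{proof}

\section{The test functions are a form core}\label{seccore}

We shall use twice the following consequence of the weak compactness of balls in the Hilbert space $\dom(\fh)$:
\begin{equation}\label{lsc}
\Psi^k\in\dom(\fh),\quad\sup_k\fh[\Psi^k]<\infty,\quad\Psi^k\to\Psi\text{ in }L^2\qquad\Longrightarrow\qquad\Psi\in\dom(\fh).
\end{equation}

\subsection{Mollification}

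Let $\fh_0[\Psi]:=\frac12\|\nabla\Psi\|^2+\|\Id\Gamma(\omega)^{1/2}\Psi\|^2$ be the free form in $L^2(\RR^\nu,\sF)$. It is finite precisely on $W^{1,2}(\RR^\nu,\sF)\cap L^2(\RR^\nu,\fdom(\Id\Gamma(\omega)))$, and we set it equal to $\infty$ elsewhere. Its semigroup is the tensor product of the heat semigroup and $e^{-t\Id\Gamma(\omega)}=J_0^*J_t$. Hence \eqref{spec} gives
\begin{equation}\label{free}
\fh_0[\Psi]=\lim_{t\downarrow0}\frac1{2t}\|\Psi_t-\Psi_0\|_\MM^2,\qquad\Psi\in L^2(\RR^\nu,\sF).
\end{equation}

\begin{lem}\label{lemmoll}
Suppose that $\Psi$ has compact support in $\Lambda$, takes its values in $\sC$, and satisfies $\fh_0[\Psi]<\infty$. Then $\Psi\in\dom(\fh)$.
\end{lem}

\begin{proof}
Let $\rho_\ve\ge0$ be a standard mollifier and put $\Psi^\ve:=\rho_\ve*e^{-\ve N}\Psi$. Then $\Psi^\ve\to\Psi$ in $L^2$ as $\ve\downarrow0$. Also $\fh_0[\Psi^\ve]\le\fh_0[\Psi]$, since we applied a contraction commuting with $\nabla$ and $\Id\Gamma(\omega)$. By Lem.~\ref{lemC} and convexity, $\Psi^\ve$ takes its values in $\sC$. Because $1\vee\omega\le1+\omega$, the operator $e^{-\ve N}$ maps $\fdom(\Id\Gamma(\omega))$ boundedly into $\sE$. Hence $\Psi^\ve\in C_0^\infty(\Lambda_n,\sE)$ for some fixed $n$ and all small $\ve$.

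Let $P_k$ be finite rank orthogonal projections in the Hilbert space $\sE$ that converge strongly to the identity. Then $P_k\Psi^\ve\in\sD$. As $k\to\infty$, these functions and their gradients converge uniformly in $\sE$ to $\Psi^\ve$ and $\nabla\Psi^\ve$. By \eqref{hyp} and \eqref{Nbound}, it follows that $\Psi^\ve\in\dom(\fh)$ and that $\fh[\Psi^\ve]$ is given by the integral in \eqref{form}. Now \eqref{Cbound} yields $\|D_j\Psi^\ve(x)\|\le\|\partial_{x_j}\Psi^\ve(x)\|+\|F_j(x)\|$, whence
\[
\fh[\Psi^\ve]\le2\,\fh_0[\Psi]+\int_{\Lambda_n}\big(\|F(x)\|^2+V(x)\big)\,\Id x.
\]
The right hand side is finite and independent of $\ve$, so \eqref{lsc} applies.
\end{proof}

\subsection{Comparison of forms}

All our constructions apply to $\Lambda_n$ in place of $\Lambda$. Denote the resulting semigroup and form by $T^n_t$ and $\fq^n$. By locality, the integrand of $T^n_t$ is $1_{\{\tau_n>t\}}w_t$.

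\begin{lem}\label{lemcomp}
Let $\Psi\in\dom(\fq^n)$ take its values in $\sC$. Then $\Psi\in\dom(\fh)$ and $\fh[\Psi]\le2\,\fq^n[\Psi]$.
\end{lem}

\begin{proof}
Abbreviate
\[
a:=\|\Psi_t-U_t\Psi_0\|^2,\qquad b:=\|\Psi_0\|^2+\|\Psi_t\|^2,\qquad E:=m_ta+(1-m_t)b.
\]
Let $E^n$ equal $E$ on $\{\tau_n>t\}$ and $b$ on $\{\tau_n\le t\}$. Formula \eqref{qt}, for $\Lambda$ and for $\Lambda_n$, says that
\[
2t\,\fq_t[\Psi]=\int E\,\Id\MM,\qquad2t\,\fq^n_t[\Psi]=\int E^n\,\Id\MM.
\]
From $a\le2b$ and $0\le m_t\le1$ we get $a/2\le E\le2b$. In particular $E\le2E^n$, so that $\fq[\Psi]\le2\,\fq^n[\Psi]$ by \eqref{spec}.

Next, on $\{\tau_n\le t\}$ we have $\|\Psi_t-\Psi_0\|^2\le2b=2E^n$. On $\{\tau_n>t\}$ we use \eqref{Cbound} to obtain
\[
\|\Psi_t-\Psi_0\|^2\le2a+2\|(U_t-1)\Psi_0\|^2\le4E^n+2\|L_t\|^2.
\]
On the latter set $L_t$ is the line integral of $1_{\Lambda_n}F$. We integrate, apply \eqref{Lbound}, divide by $2t$, and let $t\downarrow0$. By \eqref{free}, the result is
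\[
\fh_0[\Psi]\le4\,\fq^n[\Psi]+\|F\|_{L^2(\Lambda_n)}^2<\infty.
\]
Since $\Psi$ is supported in the compact set $\overline{\Lambda_n}\subset\Lambda$, Lem.~\ref{lemmoll} gives $\Psi\in\dom(\fh)$. Finally, $\fh[\Psi]=\fq[\Psi]$ by Cor.~\ref{corq}.
\end{proof}

\subsection{Proof of the main theorem}\label{ssecproof}

\begin{proof}[Proof of Thm.~\ref{thmmain}]
By Prop.~\ref{propT} and Cor.~\ref{corq}, we only have to show $\dom(\fq)\subset\dom(\fh)$. Fix $s>0$. Let $\Phi=f\zeta(h)$ with $h\in\HP_\RR$, $f\in C_0^\infty(\Lambda)$, and $|f|\le1$. For all $n$ with $\supp(f)\subset\Lambda_n$, put
\[
\Psi^n(x):=(T_s^n\Phi)(x)=\EE\big[(1_{\{\tau_n>s\}}w_s)(B^x)\,\Phi(B_s^x)\big].
\]
By Lem.~\ref{lemC}, the vector under the expectation lies in $\sC$. As $\sC$ is closed and convex, $\Psi^n$ takes its values in $\sC$. The spectral theorem gives $\Psi^n\in\dom(\fq^n)$ and $\fq^n[\Psi^n]\le\|\Phi\|^2/s$. Hence, by Lem.~\ref{lemcomp},
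\[
\Psi^n\in\dom(\fh),\qquad\fh[\Psi^n]\le2\|\Phi\|^2/s.
\]
Moreover, by dominated convergence,
\[
\|T_s\Phi-\Psi^n\|^2\le\int1_{\{\tau_n\le s<\tau\}}\|\Phi(X_s)\|^2\,\Id\MM\xrightarrow{\;n\to\infty\;}0.
\]
Now \eqref{lsc} shows that $T_s\Phi\in\dom(\fh)$.

The functions $\Phi$ just considered are total in $L^2(\Lambda,\sF)$. The operator $T_s=e^{-sQ}$ maps this space boundedly into $\dom(\fq)$, in which $\dom(\fh)$ is closed. Therefore the whole range of $T_s$ lies in $\dom(\fh)$. If $\Psi\in\dom(\fq)$, then $T_s\Psi\to\Psi$ in the form norm as $s\downarrow0$, and so $\Psi\in\dom(\fh)$. We conclude that $\fq=\fh$, that is, $T_t=e^{-tH_\Lambda}$.
\end{proof}

\end{document}
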